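# Personalized Distributed Stochastic Bilevel Optimization: Linear Speed-up and Near-Optimal Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonconvex-strongly-convex distributed stochastic bilevel optimization (DSBO) over $m$ nodes, each with its own inner-level problem. With condition number $\kappa$ and unit noise levels, the LoPA method of Niu et al. (2025) has leading error $\mathcal O(\kappa^5/\sqrt K)$ after $K$ iterations, which does not improve with $m$. Using the same oracles, and no heterogeneity bound or mean-squared smoothness, we obtain the rate
$$\mathcal O\Big(\frac{\kappa^{7/2}}{\sqrt{mK}}+\frac{\kappa^{14/3}}{K^{2/3}}+\frac{\kappa^3\log (4m)}{\sqrt{1-\rho}\,K}\Big)$$
up to lower-order terms, where $1-\rho$ is the spectral gap of the network. Our algorithm finds an $\epsilon$-stationary point in $\mathcal O(\kappa^7(m^{-1}\epsilon^{-2}+\epsilon^{-3/2}))$ sampling rounds and $\mathcal O(\kappa^3\epsilon^{-1}\log(4m)/\sqrt{1-\rho})$ communication rounds. We prove lower bounds for arbitrary randomized algorithms that match both counts up to logarithmic factors, the second on path graphs. In particular, no number of nodes can remove the $\epsilon^{-3/2}$ term. For one node, the results close the gap between the exponents $4$ and $9$ of $\kappa$ for stochastic second-order oracles.

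**Keywords:** bilevel optimization, personalization, linear speed-up, oracle complexity, lower bounds

## 1 Introduction

Many learning systems combine a model shared by all participants with a component that each participant fits to its own data. Over a network of $m$ nodes, this gives the personalized DSBO problem
$$\min_{x\in\mathbb R^n}\ \Phi(x)=\frac1m\sum_{i=1}^m\underbrace{f_i(x,\theta_i^*(x))}_{\Phi_i(x)},\qquad \theta_i^*(x)=\arg\min_{\theta\in\mathbb R^p}g_i(x,\theta).\tag{1}$$
Here $g_i(x,\cdot)$ is strongly convex, $f_i$ may be nonconvex, and node $i$ observes only noisy derivatives of $f_i$ and $g_i$. A random point $\hat x$ is *$\epsilon$-stationary* if $\mathbb E\|\nabla\Phi(\hat x)\|^2\le\epsilon$. All cited bounds are translated to this convention.

**Motivating Examples.** In representation learning, $x$ is a common feature map and $\theta_i$ is the regularized classifier of node $i$. In hyperparameter tuning, $x$ contains shared regularization weights, while $g_i$ and $f_i$ are local training and validation losses. In either case, one node's samples need not carry any information about another node's inner solution.

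Niu et al. (2025) proved that LoPA with gradient tracking (LoPA-GT) solves (1) at the rate
$$\mathcal O\Big(\frac{\kappa^8}{(1-\rho)^2K}+\frac{\kappa^{5/2}}{\sqrt K}\Big(\sigma_{\rm p}+\frac{\sigma_{\rm c}}{\sqrt m}\Big)\Big),\tag{2}$$
where $\sigma_{\rm p}=\kappa^{1/2}\sigma_{f,\theta}+\kappa^{3/2}\sigma_{g,\theta\theta}+\kappa^{5/2}\sigma_{g,\theta}$ and $\sigma_{\rm c}=\sigma_{f,x}+\kappa\sigma_{g,x\theta}$ collect the oracle noise levels. The term $\sigma_{\rm p}$ gains nothing from the network. They attribute this to the absence of consensus on the inner variables, and they recover a speed-up in iterations by using $m$ times larger batches. That remedy leaves the work per node unchanged.

This raises two questions. *Can $m$ nodes divide the work per node by $m$ even though their inner problems are unrelated? If so, how large can $m$ be before the gain stops?*

**Summary of Contributions.** We answer both questions with a residual-tracking personalized algorithm (RePA) and a family of hard instances.

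- **Full linear speed-up.** The entire $K^{-1/2}$ term of RePA carries the factor $m^{-1/2}$. The noise $\sigma_{g,\theta}$, which dominates (2), does not appear in that term (Theorem 1 and Corollary 1).
- **Improved complexity.** The leading oracle cost per node falls from $\kappa^{10}\epsilon^{-2}$ to $\kappa^7m^{-1}\epsilon^{-2}$. The communication cost falls from order $\epsilon^{-2}$ to order $\epsilon^{-1}$ (Corollary 2).
- **Matching lower bounds.** The sampling complexity is optimal in $m$ and $\epsilon$, and optimal in $\kappa$ up to a power of $\log\kappa$. Linear speed-up ends at $m\asymp\epsilon^{-1/2}$, even when communication is free (Theorem 2).

## 2 Related Works

**Bilevel optimization with SGD methods.** Following Ghadimi and Wang (2018), Ji et al. (2021) and Arbel and Mairal (2022) obtained total complexity $\tilde{\mathcal O}(\kappa^9\epsilon^{-2})$ with stochastic Hessian-vector products. Chen, Ji and Zhang (2025) list this as the best upper bound and prove a lower bound of $\Omega(\kappa^4\epsilon^{-2})$.

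**Distributed bilevel optimization.** When all nodes share one inner problem, its noise can be averaged over the network. In that setting D-SOBA (Kong et al., 2024) and SPARKLE (Zhu et al., 2024) achieve linear speed-up. The personalized problem was studied by Lu et al. (2022) and by Niu et al. (2025), the work closest to ours. Li et al. (2023) and Q. Hu et al. (2023) obtain faster rates in $\epsilon$ for multiple inner problems by assuming smooth sample functions, which we do not assume.

The multilevel method of Y. Hu et al. (2023) uses $\tilde{\mathcal O}(\epsilon^{-2})$ samples in expectation, regardless of the number of inner problems. It occasionally spends order $\epsilon^{-1}$ sequential samples on one inner problem, so this bound does not give a speed-up in synchronous rounds.

| Result | Setting | Sampling rounds | Communication rounds |
|---|---|---|---|
| Ji et al.; Arbel and Mairal | $m=1$ | $\kappa^9\epsilon^{-2}$ | – |
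| Chen, Ji and Zhang (lower bound) | $m=1$ | $\kappa^4\epsilon^{-2}$ | – |
| D-SOBA, SPARKLE ($\kappa$ fixed) | shared | $m^{-1}\epsilon^{-2}$ | $m^{-1}\epsilon^{-2}$ |
| LoPA-GT with tuned batches | personalized | $\kappa^{10}\epsilon^{-2}$ | $\kappa^5m^{-1}\epsilon^{-2}$ |
| **This work (upper and lower bounds)** | personalized | $\kappa^7(m^{-1}\epsilon^{-2}+\epsilon^{-3/2})$ | $\kappa^3(1-\rho)^{-1/2}\epsilon^{-1}$ |

*Table 1: Complexities at unit noise levels, with logarithms omitted. Only leading terms are shown for earlier work.*

**Recent lower bounds.** For first-order oracles on one node, Gu et al. (2026) and H. Zhang et al. (2026) show that order $\epsilon^{-3}$ queries are necessary. The latter also determine the powers of $\kappa$ in that model.

Our hard instance shares several ideas with these papers. An inner block with solution $\kappa x$ and a compensating square appear in Gu et al. A hierarchy of gated chains of depth $\mathcal O(\log\log\kappa)$ appears in H. Zhang et al. We also use hidden chains with random revelation (Carmon et al., 2020; Arjevani et al., 2023) and chains split between distant nodes (Scaman et al., 2017; Lu and De Sa, 2021). What we add is the treatment of noisy second derivatives, and node-specific keys that give a lower bound independent of $m$.

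## 3 Algorithm Design

### 3.1 Preliminaries

**Network models.** In a *sampling round*, each node queries each of its oracles at most once. In a *communication round*, each node exchanges messages with its neighbors. An iteration of LoPA costs one round of each kind.

**Assumption 1 (Network).** The graph is connected. Its weight matrix $W$ is symmetric and doubly stochastic, has off-diagonal entries only on edges, and satisfies $\rho=\|W-\mathcal J\|^2<1$, where $\mathcal J=\mathbf 1\mathbf 1^\top/m$.

We use the regularity conditions of Niu et al. (2025), with Lipschitz continuity understood jointly in $(x,\theta)$, as in their proofs. Let $\mu_g$ be the strong convexity modulus. Let $\bar L$ bound all the other regularity constants and the two second-order noise levels, and set $\kappa=\bar L/\mu_g$. After dividing all objectives by $\bar L$, the conditions read as follows.

**Assumption 2 (Outer-level functions).** The maps $\nabla_xf_i$ and $\nabla_\theta f_i$ are $1$-Lipschitz, $\|\nabla_\theta f_i(x,\theta_i^*(x))\|\le1$ for all $x$, and $\inf\Phi>-\infty$.

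**Assumption 3 (Inner-level functions).** Each $g_i$ is $C^2$. The matrices $H_i=\nabla^2_{\theta\theta}g_i$ and $J_i=\nabla^2_{x\theta}g_i\in\mathbb R^{n\times p}$ are $1$-Lipschitz, $\|J_i\|\le1$, and $\mu I\preceq H_i\preceq I$ with $\mu=1/\kappa$.

### 3.2 The Proposed RePA Algorithm

A hat denotes a fresh stochastic estimate. We set $\beta=1/(16\kappa)$ throughout.

**Hypergradient construction.** Define
$$v_i(x,\theta)=H_i^{-1}\nabla_\theta f_i,\qquad \bar\nabla f_i(x,\theta)=\nabla_xf_i-J_iv_i(x,\theta),\qquad v_i^*(x)=v_i(x,\theta_i^*(x)).$$
The implicit function theorem gives $\nabla\Phi_i(x)=\bar\nabla f_i(x,\theta_i^*(x))$. In epoch $t$, node $i$ holds $(x_i^t,\theta_i^t)$ fixed, starts from $v_0=v_i^t$, and runs $B$ steps:
$$v_{j+1}=v_j-\beta(\hat H_iv_j-\nabla_\theta\hat f_i),\qquad s_i^t=\frac1B\sum_{j=0}^{B-1}(\nabla_x\hat f_i-\hat J_iv_j),\qquad v_i^{t+1}=v_B.\tag{3}$$
This is the warm-started solver of Arbel and Mairal (2022) with the averaging of Polyak and Juditsky (1992). Because the recursion is linear, its fresh noise stays centered and averages out across nodes.

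**Residual tracking.** An error in $\theta_i$ passes through nonlinear functions and creates a bias, so each node must keep this error small by itself. For this purpose it maintains an estimate $u$ of the residual $\nabla_\theta g_i(x,\theta)$. The step $\mathrm{Track}(d,\gamma)$ draws $\tau$ uniformly from $[0,1]$ and sets
$$x^+=x+d,\qquad\theta^+=\theta-\beta u,\qquad u^+=(1-\gamma)u+\gamma\nabla_\theta\hat g_i(x,\theta)+\hat J_i^\top d-\beta\hat H_iu,\tag{4}$$
where $\hat J_i$ and $\hat H_i$ are queried at $(x+\tau d,\theta-\tau\beta u)$.

The last two terms estimate the change of the residual without bias. Such corrections are known in single-level optimization (Arjevani et al., 2020; M. Zhang et al., 2020; Tran and Cutkosky, 2022). T. Chen et al. (2022) use a related prediction of $\theta^*$ that requires a matrix inverse.

**Distributed gradient tracking.** Let $C_R$ be the Chebyshev polynomial of degree $R$. Put $\widetilde W=C_R(W/\sqrt\rho)/C_R(1/\sqrt\rho)$, or $\widetilde W=W$ if $\rho=0$. Applying $\widetilde W$ takes at most $R$ communication rounds (Scaman et al., 2017). With the local vectors stacked as rows, we use the tracking scheme of Xu et al. (2015):
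$$y^t=\widetilde W(y^{t-1}+s^t-s^{t-1}),\qquad x^{t+1}=\widetilde W(x^t-\alpha y^t).\tag{5}$$

> **Algorithm 1: RePA**
>
> 1. Set $x_i^0=x_{\rm init}$, $\theta_i=\theta_{i,\rm init}$, $u_i=v_i^0=0$ and $y_i^{-1}=s_i^{-1}=0$.
> 2. For $k=0,\dots,TB-1$, apply $\mathrm{Track}(0,\,2/(k+128\kappa^2))$. Call the resulting inner variable $\theta_i^0$.
> 3. For $t=0,\dots,T-1$:
>    - compute $s_i^t$ and $v_i^{t+1}$ by (3);
>    - compute $y^t$ and $x^{t+1}$ by (5);
>    - apply $\mathrm{Track}((x_i^{t+1}-x_i^t)/B,\,\kappa^2/B^2)$ $B$ times, starting from $(x_i^t,\theta_i^t,u_i)$, to obtain $\theta_i^{t+1}$.
> 4. Output $\hat x=\bar x^t=\frac1m\sum_ix_i^t$ for a uniformly random $t\in\{0,\dots,T-1\}$.

The algorithm uses $3TB$ sampling rounds and $2TR$ communication rounds. Second derivatives enter only through matrix-vector products.

## 4 Convergence Results

### 4.1 Preliminaries

The symbol $\lesssim$ hides absolute constants only, and matrix norms are operator norms.

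**Assumption 4 (Stochastic estimates).** The oracles for $\nabla_xf_i,\nabla_\theta f_i,\nabla_\theta g_i,J_i,H_i$ are unbiased. Their mean squared errors are at most $\sigma_{f,x}^2,\sigma_{f,\theta}^2,\sigma_{g,\theta}^2,\sigma_{g,x\theta}^2,\sigma_{g,\theta\theta}^2$, respectively. Samples are independent across calls and nodes. By our normalization, $\sigma_{g,x\theta},\sigma_{g,\theta\theta}\le1$.

We group the noise levels as
$$\sigma_v=\sigma_{f,\theta}+\kappa\sigma_{g,\theta\theta},\qquad\sigma_{\rm h}=\sigma_{f,x}+\kappa\sigma_{g,x\theta}+\kappa\sigma_v,\qquad\sigma_{\rm in}=\sigma_v+\kappa^2\sigma_{g,\theta}.$$
The initialization enters through a positive bound $\Delta\ge\Phi(x_{\rm init})-\inf\Phi$ and the quantities
$$\zeta_0^2=\frac1m\sum_i\|\nabla\Phi_i(x_{\rm init})-\nabla\Phi(x_{\rm init})\|^2,\qquad G_0^2=\frac1m\sum_i\|\nabla_\theta g_i(x_{\rm init},\theta_{i,\rm init})\|^2.$$

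The next proposition is standard (Ghadimi and Wang, 2018). A proof is included in Appendix C.

**Proposition 1 (Smoothness).** Under Assumptions 2 and 3, $\|v_i^*\|\le\kappa$, $v_i^*$ is $4\kappa^3$-Lipschitz, and $\nabla\Phi_i$ is $L$-Lipschitz with $L=8\kappa^3$. Moreover, at any $(x,\theta)$, with $\vartheta=\|\theta-\theta_i^*(x)\|$,
$$\|\nabla_\theta f_i-H_iv_i^*(x)\|\le2\kappa\vartheta,\qquad\|v_i(x,\theta)-v_i^*(x)\|\le2\kappa^2\vartheta,\qquad\|\bar\nabla f_i-\nabla\Phi_i(x)\|\le4\kappa^2\vartheta.$$

### 4.2 Convergence and Optimality of RePA

**Theorem 1.** Suppose Assumptions 1–4 hold. Let $B\ge64\kappa^2$, $R\ge\log(4m)/\sqrt{1-\rho}$, and $\alpha=c_1/L$ for a sufficiently small absolute constant $c_1>0$. Put $\omega=2e^{-R\sqrt{1-\rho}}$. Then, for every $T\ge1$,
$$\frac1T\sum_{t=0}^{T-1}\mathbb E\|\nabla\Phi(\bar x^t)\|^2\lesssim\frac{\kappa^3\Delta+\omega^2\zeta_0^2}{T}+\frac{\sigma_{\rm h}^2}{mB}+\mathcal E,$$
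where
$$\mathcal E=\frac{\kappa^4\sigma_{\rm in}^2}{B^2}+\frac{\kappa^4+\kappa^6\sigma_{g,\theta}^2}{TB}+\frac{\kappa^{10}G_0^2}{(TB)^2}.$$

The supporting lemmas are in Section 4.3 and the proof is in Appendix B.1.

**Corollary 1.** For every $K\ge1$, at most $K$ sampling and communication rounds in total suffice to obtain
$$\begin{aligned}\mathbb E\|\nabla\Phi(\hat x)\|^2\lesssim{}&\frac{\kappa^{3/2}\sqrt\Delta\,\sigma_{\rm h}}{\sqrt{mK}}+\Big(\frac{\kappa^5\Delta\,\sigma_{\rm in}}K\Big)^{2/3}+\frac{\kappa^3\Delta\log(4m)+\zeta_0^2}{\sqrt{1-\rho}\,K}\\&+\frac{\kappa^5\Delta+\kappa^4+\kappa^6\sigma_{g,\theta}^2}K+\frac{\kappa^{10}G_0^2}{K^2}.\end{aligned}\tag{6}$$

**Remark 1 (Linear speed-up).** Treat the initial quantities as constants, as (2) does. The $\sigma_{\rm p}$ term of (2) equals $\kappa^3\sigma_{\rm in}/\sqrt K$. The second term of (6) equals $(\kappa^3\sigma_{\rm in}/\sqrt K)^{2/3}(\kappa^4/K)^{1/3}$, so it never exceeds (2) in order. For fixed $\kappa$ and unit noise levels, (6) is $\mathcal O(1/\sqrt{mK})$ once $K\ge m^3+m\log^2(4m)/(1-\rho)$.

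Let $\mathcal P_m(\kappa)$ be the class of problems, in any finite dimension, that satisfy Assumptions 2–4 with all noise levels and $\Delta,\zeta_0,G_0$ at most $1$, starting from the origin.

**Corollary 2.** On $\mathcal P_m(\kappa)$, for $\epsilon\le1$, RePA finds an $\epsilon$-stationary point in $K_{\rm s}$ sampling rounds and $K_{\rm c}$ communication rounds, where
$$K_{\rm s}\lesssim\kappa^7\Big(\frac1{m\epsilon^2}+\frac1{\epsilon^{3/2}}\Big),\qquad K_{\rm c}\lesssim\frac{\kappa^3\log(4m)}{\sqrt{1-\rho}\,\epsilon}.$$

Both corollaries are proved in Appendix B.2.

For the lower bounds, a node's queries and messages may be arbitrary functions of its history and a shared random seed. The output may depend on the histories of all nodes.

**Theorem 2.** There are absolute constants $\kappa_0,c_0$ such that, for each $\kappa\ge\kappa_0$, there is $\epsilon_0(\kappa)>0$ with the following property. Let $\epsilon\le\epsilon_0(\kappa)$ and $m\ge1$. Suppose an algorithm finds an $\epsilon$-stationary point of every problem in $\mathcal P_m(\kappa)$ using $K_{\rm s}$ sampling rounds and $K_{\rm c}$ communication rounds.

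(i) On every network,
$$K_{\rm s}\ge\frac{\kappa^7}{(\log\kappa)^{c_0}}\Big(\frac1{m\epsilon^2}+\frac1{\epsilon^{3/2}}\Big).$$

(ii) On a path with $m$ divisible by $3$, $K_{\rm c}\ge m\kappa^3/((\log\kappa)^{c_0}\epsilon)$.

On a path with Laplacian $\mathcal L$, the matrix $W=I-\mathcal L/4$ has $\rho=\cos^4(\pi/(2m))$. Hence $m\asymp(1-\rho)^{-1/2}$ in part (ii). The construction is in Section 4.4 and the proof is in Appendix B.3.

### 4.3 Proof Sketch and Supporting Lemmas for Theorem 1

For local sequences $z_i^t$, write
$$|z|_T^2=\frac1{mT}\sum_{t<T}\sum_i\mathbb E\|z_i^t\|^2,\qquad (z^\perp)_i^t=z_i^t-\bar z^t.$$
The same norm applies to sequences that do not depend on $i$. Let $\vartheta_i^t=\|\theta_i^t-\theta_i^*(x_i^t)\|$, and let $\mathsf D$ be the $|\cdot|_T$-norm of the increments $x_i^{t+1}-x_i^t$. The lemmas below assume the setting of Theorem 1 and are proved in Appendix D.

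**Step 1 (Controlling the inner-level errors).** The key estimate is Lemma 1, in which the coefficient of $\|d\|^2$ contains no factor $1/\gamma$. A node can therefore average its gradient noise over a long window while $x$ moves.

**Lemma 1 (Residual contraction).** Let $Y=\|u\|^2+\|u-\nabla_\theta g_i(x,\theta)\|^2$. Then $\|\theta-\theta_i^*(x)\|^2\le2\kappa^2Y$. If $0<\gamma\le1/(64\kappa^2)$, then, conditionally on the past and on $d$, step (4) satisfies
$$\mathbb EY^+\le(1-\gamma)Y+40\kappa^2\|d\|^2+2\gamma^2\sigma_{g,\theta}^2.$$

**Lemma 2 (Inner-level errors).** $\kappa^4|\vartheta|_T^2\lesssim L^2\mathsf D^2+\mathcal E$.

**Step 2 (Separating bias from noise).** The error of order $1/B$ lies entirely in the centered part of the estimator.

**Lemma 3 (Hypergradient errors).** We can write $s_i^t=\nabla\Phi_i(x_i^t)+b_i^t+e_i^t$, where the $e_i^t$ are centered and independent across nodes, given the history before epoch $t$. Moreover,
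$$|b|_T^2\lesssim L^2\mathsf D^2+\mathcal E,\qquad|e|_T^2\lesssim L^2\mathsf D^2+\mathcal E+\sigma_{\rm h}^2/B.$$

**Step 3 (Bounding the network errors).**

**Lemma 4 (Consensus and tracking errors).** We have $\bar y^t=\bar s^t$, $|x^\perp|_T\le\alpha|y^\perp|_T$, $\mathsf D\le\alpha|\bar s|_T+2\alpha|y^\perp|_T$, and
$$|y^\perp|_T\le2\omega\big(L\mathsf D+2|b|_T+2|e|_T+\zeta_0/\sqrt T\big).$$

**Step 4 (Absorbing the increments).** The descent of $\Phi$ supplies a multiple of $|\bar s|_T^2$, which absorbs every term involving $\mathsf D$.

**Lemma 5 (Descent).**
$$|\nabla\Phi(\bar x)|_T^2+(1-\alpha L)|\bar s|_T^2\le\frac{2\Delta}{\alpha T}+\Big(L|x^\perp|_T+|b|_T+\frac{|e|_T}{\sqrt m}\Big)^2.$$

### 4.4 Proof Sketch and Supporting Lemmas for Theorem 2

The hard problem hides a sequence of random directions, called keys, which must be found in order. Symbols introduced here, including $y$, are local to the lower bound.

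Fix a smooth nondecreasing function $\Gamma$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. In any dimension, define cut-offs and gates by
$$\chi_r(y)=\Big(1-\Gamma\Big(\frac{\|y\|}{2r}\Big)\Big)y,\qquad w_j(c)=\cos^2\varphi_j\prod_{l<j}\sin^2\varphi_l,\quad\varphi_j=\frac\pi2\Gamma\Big(\frac{|c_j|}2\Big).$$
The gates select the first small coordinate of $c$. Appendix A lists their properties.

**Step 1 (A hierarchical chain).** Let $S\ge2$ be the least integer with $2^{2^{S-1}}\ge\kappa$. Put $N_s=2^{2^s}$ for $0\le s<S$, and let $N_S=N\ge N_{S-1}^2$ be a parameter.

Take an ordered tree whose root, at level $S$, has $Q$ children. A vertex at level $1\le s<S$ has $N_s$ children. Number the leaves, at level $0$, from left to right as $1,\dots,M$, so that $M=QN_{S-1}^2/4$. *Block $j$* consists of the leaves below the $j$-th child of the root, and $j(r)$ denotes the block of leaf $r$.

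For $a\in\mathbb R^M$ and a vertex $\nu$ at level $s\ge1$, let $c_{\nu,j}$ be the coordinate of $a$ at the last leaf below the $j$-th child $\nu j$. Define
$$\pi_{\rm root}=1,\qquad\pi_{\nu j}=\pi_\nu\,w_j(c_\nu/N_s),\qquad\mathbf w=w(c_{\rm root}/N)\in\mathbb R^Q.$$
For an absolute constant $A$, define the ramps
$$F_s(t)=-A^s\int_0^t\Big[\Gamma\Big(\frac{|\tau|}{N_{s-1}}\Big)-\Gamma\Big(\frac{|\tau|}{6N_s}\Big)\Big]d\tau.$$
Then $F_s=0$ on $[-1,1]$, $F_s'\le0$ everywhere, and $F_s'(t)=-A^s$ for $N_{s-1}\le|t|\le3N_s$. Given leaf weights $\ell_r$, set
$$h_0=-\sum_{r=1}^M\ell_r\pi_r\chi_2(a_r),\qquad h_s=\sum_{\nu\text{ at level }s}\pi_\nu\sum_jF_s(c_{\nu,j})\quad(s\ge1),\qquad P=\sum_{s=0}^Sh_s.$$

**Lemma 6 (No early stationary point).** Suppose that either $\ell_r=1$ for all $r$, or $\ell_r=\Gamma(\mathbf w_{j(r)})$ for all $r$. If $A$ is sufficiently large and $|a_M|\le1$, then some leaf $r$ satisfies $|a_r|\le3N$ and $\partial_rP(a)\le-1$.

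**Step 2 (Embedding the chain in a bilevel problem).** Let $\eta=C_0^{-S}$ for a large absolute constant $C_0$. Since $S=\mathcal O(\log\log\kappa)$, $1/\eta$ is at most a fixed power of $\log\kappa$. Set
$$\lambda=\frac{4\sqrt\epsilon}{\eta\kappa^2},\qquad Q=\Big\lfloor\frac1{\kappa\lambda^2N}\Big\rfloor,\qquad\varrho=\frac{16N\sqrt Q}\eta.$$

A *key* is a unit vector with $n_0$ nonzero entries, each equal to $\pm n_0^{-1/2}$. Let $U$ have $M$ keys $U_r$ as columns, on fixed disjoint supports. Likewise, let $V_i$ have $Q$ keys $V_{ij}$, which belong to node $i$.

Write $\theta=(y,z,\xi)\in\mathbb R^{Mn_0}\times\mathbb R\times\mathbb R^{Qn_0}$ and $(\tilde y,\tilde z,\tilde\xi)=\theta/\lambda$, and substitute $a=U^\top\chi_\varrho(\tilde y)$. We use three choices of the weights $\ell_{ir}$ at node $i$.

- **Case 1:** $N=N_{S-1}^2$ and $\ell_{ir}=1$.
- **Case 2:** $N=1/\lambda$ and $\ell_{ir}=\Gamma(\langle V_{i,j(r)},\chi_1(\tilde\xi)\rangle)$.
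- **Case 3:** $N=N_{S-1}^2$ and $\ell_{ir}=3\cdot\mathbf 1\{i\in\mathcal V_r\}$. Here $\mathcal V_r$ is the first third of the path for odd $r$ and the last third for even $r$.

Using the weights of node $i$ in $h_0$, let $\Psi_i=\sum_{s<S}h_s$ and $E_i=\sum_{s<S}\chi_{N_s}(\tilde z)h_s$. Let $\mathrm{Hub}(\tilde y)$ equal $\|\tilde y\|^2/(16N)$ for $\|\tilde y\|\le\varrho$ and $(2\varrho\|\tilde y\|-\varrho^2)/(16N)$ otherwise. Define
$$\begin{aligned}f_i&=z+\eta\kappa\lambda^2\big(h_S+\mathrm{Hub}(\tilde y)\big),\\ g_i&=\frac{\|\theta\|^2}{2\kappa}-\langle x,y\rangle-\eta\lambda^3E_i+\frac\kappa2\eta^2\lambda^4\Psi_i^2-\frac\lambda\kappa\langle\chi_1(\xi),V_i\mathbf w\rangle+\frac{\lambda^2}{2\kappa}\|\mathbf w\|^2.\end{aligned}\tag{7}$$
The variable $\xi$ and the last two terms of $g_i$ are present only in Case 2.

**Lemma 7 (Admissibility).** For $\epsilon\le\epsilon_0(\kappa)$, the following hold in all three cases, for every $m$, $n_0$ and choice of keys.

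(i) The function $g_i(x,\cdot)$ is $1/(2\kappa)$-strongly convex. The other constants in Assumptions 2 and 3, as well as $\Delta,\zeta_0,G_0$, are $\lesssim1$.

(ii) If $|a_M|\le1$ at $y=\kappa x$, then $\|\nabla\Phi(x)\|^2\ge4\epsilon$.

**Step 3 (Limiting the flow of information).** In Case 1, each key $U_r$ is hidden by noise that the nodes can overcome together. In Case 2, a block stays invisible until some node has learned a constant fraction of its own key $V_{ij}$, and the other nodes cannot help with this. In Case 3, information must cross the network for every new key.

### 4.5 Further Discussions on Convergence Analysis

**Semidefinite sample Hessians.** Ji et al. (2021) assume that the sample Hessians are positive definite and bounded. They use $\tilde{\mathcal O}(\kappa^6\epsilon^{-2})$ Hessian-vector products alongside $\mathcal O(\kappa^9\epsilon^{-2})$ gradients. This is consistent with Theorem 2, whose Hessian estimates may be indefinite.

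RePA also improves under their assumption. If $0\preceq\hat H_i\preceq I$, then
$$\mathbb E\|(\hat H_i-H_i)v_i^*\|^2\le v_i^{*\top}H_iv_i^*\le\kappa+\kappa^2\vartheta\le2\kappa+\kappa^3\vartheta^2.$$
Inequality (11) below then holds with $\sigma_v=\sigma_{f,\theta}+2\sqrt\kappa$ and an extra term $2\kappa^3\vartheta^2$, which changes only absolute constants afterwards. The leading cost over all oracles becomes $\mathcal O(\kappa^6m^{-1}\epsilon^{-2})$.

**Scope.** RePA works in epochs, so it is not loopless in the sense of LoPA. Every inner step is counted in our bounds. Theorem 2 concerns synchronous rounds, high dimension and small $\epsilon$. Its oracles satisfy Assumption 4 but are not required to be derivatives of a single sample function. It establishes optimality on $\mathcal P_m(\kappa)$, and not for each noise level separately.

## 5 Conclusion

Personalized inner problems do not prevent linear speed-up, but they limit its range. Up to a power of $\log\kappa$, the optimal number of sampling rounds is $\kappa^7(m^{-1}\epsilon^{-2}+\epsilon^{-3/2})$, and RePA attains it with near-optimal worst-case communication. It remains open whether the logarithmic gaps can be removed, and whether a loopless method attains the same bounds.

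# Appendix

## A Technical Preliminaries

**Basic inequalities.** By convexity, for $0<t<1$,
$$((1-t)\|x\|+\|y\|)^2\le(1-t)\|x\|^2+\|y\|^2/t.\tag{8}$$
The quantity $|\cdot|_T$ satisfies the triangle inequality. All iterates have finite second moments, by induction from Assumptions 2–4.

**Mixing.** The matrix $\widetilde W$ is symmetric and fixes $\mathbf 1$. We have $|C_R|\le1$ on $[-1,1]$, and $C_R(1/\sqrt\rho)=\cosh(R\operatorname{artanh}\sqrt{1-\rho})$. Hence, in the setting of Theorem 1, $\|\widetilde W-\mathcal J\|\le\omega\le1/(2m)$.

**Cut-offs.** We have $\chi_r(y)=y$ for $\|y\|\le r$, and $\|\chi_r\|\le2r$ everywhere. By scaling, $\|D^k\chi_r\|\lesssim r^{1-k}$ for $0\le k\le3$, in every dimension.

**Gates.** The gates are nonnegative and sum to at most $1$. If $|c_j|\le1$, then $w_l(c)=0$ for $l>j$. If also $|c_l|\ge2$ for all $l<j$, then $w_j(c)=1$ and all other gates vanish. For unit vectors $d_1,\dots,d_k$,
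$$\sum_j|D^kw_j(c)[d_1,\dots,d_k]|\lesssim1,\qquad0\le k\le3.\tag{9}$$

To prove (9), regard $w$ as an entire function of the angles $\varphi$. Since $|\cos\varphi_j|^2+|\sin\varphi_j|^2=\cosh(2\operatorname{Im}\varphi_j)\ge1$, induction on the number of angles gives
$$\sum_j|w_j|\le\prod_j\cosh(2\operatorname{Im}\varphi_j)\le\exp(2\|\operatorname{Im}\varphi\|^2).$$
Cauchy's formula on the polydisc $\{\varphi+\sum_lt_ld_l:|t_l|\le1\}$ gives (9) for derivatives in $\varphi$. The coordinatewise map $c\mapsto\varphi$ has dimension-free derivative bounds, because the entrywise product satisfies $\|d\odot d'\|\le\|d\|\|d'\|$. The chain rule now gives (9).

## B Proof of Theorems and Corollaries

### B.1 Proof of Theorem 1

Let $\mathsf G=|\bar s|_T$ and $\mathcal R^2=\mathcal E+\sigma_{\rm h}^2/(mB)+\omega^2\zeta_0^2/T$. Since $\omega\le m^{-1/2}$, Lemmas 3 and 4 give an absolute constant $C\ge1$, independent of $c_1$, such that
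$$|b|_T+m^{-1/2}|e|_T+|y^\perp|_T\le C(L\mathsf D+\mathcal R).$$
Take $c_1\le1/(4C)$. Lemma 4 yields $L\mathsf D\le c_1\mathsf G+\frac12(L\mathsf D+\mathcal R)$, so $L\mathsf D\le2c_1\mathsf G+\mathcal R$.

Also $L|x^\perp|_T\le|y^\perp|_T$. The squared bracket in Lemma 5 is therefore at most
$$4C^2(c_1\mathsf G+\mathcal R)^2\le\tfrac12\mathsf G^2+8C^2\mathcal R^2.$$
Since $1-c_1\ge\frac12$, we conclude that $|\nabla\Phi(\bar x)|_T^2\le2L\Delta/(c_1T)+8C^2\mathcal R^2$. ∎

### B.2 Proof of Corollaries 1 and 2

For Corollary 1, take
$$R=B=\Big\lceil\max\Big\{64\kappa^2,\ \frac{\log(4m)}{\sqrt{1-\rho}},\ \sigma_{\rm h}\sqrt{\frac K{m\kappa^3\Delta}},\ \Big(\frac{\kappa\sigma_{\rm in}^2K}\Delta\Big)^{1/3}\Big\}\Big\rceil,\qquad T=\Big\lfloor\frac K{5B}\Big\rfloor.$$
With this choice, each of $\kappa^3\Delta B/K$, $\sigma_{\rm h}^2/(mB)$ and $\kappa^4\sigma_{\rm in}^2/B^2$ is $\lesssim$ the right side of (6).

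If $T\ge1$, then $K/10\le TB\le K/5$ and $\omega^2\le2/(B\sqrt{1-\rho})$, so Theorem 1 gives (6). If $T=0$, return $x_{\rm init}$. Smoothness gives $\|\nabla\Phi(x_{\rm init})\|^2\le2L\Delta\lesssim\kappa^3\Delta B/K$.

For Corollary 2, note that $\sigma_{\rm h},\sigma_{\rm in}\lesssim\kappa^2$. Apply Theorem 1 with the least admissible $R$ and with
$$T=\lceil C\kappa^3/\epsilon\rceil,\qquad B=\big\lceil C\kappa^4\big((m\epsilon)^{-1}+\epsilon^{-1/2}\big)\big\rceil,$$
where $C$ is a large absolute constant. ∎

### B.3 Proof of Theorem 2

Choose the signs of all keys independently and uniformly. A query *hits* $U_r$ if $|a_r|\ge\frac12$. A query at node $i$ *hits* $V_{ij}$ if $|\langle V_{ij},\chi_1(\tilde\xi)\rangle|\ge\frac12$. We treat the output as a final query with $y=\kappa\hat x$ and $\xi=0$.

**Locality.** Near a query, all gates and ramps are unchanged if keys $U_r$ that it does not hit are replaced by zero. Such a key can therefore affect the answer only through the *leaf term* $\ell_{ir}\pi_r\chi_2(a_r)$.

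If $r>1$ and $U_{r-1}$ is not hit, that term vanishes near the query. Indeed, either $r$ or one of its ancestors has a preceding sibling whose last leaf is $r-1$, and the corresponding gate in $\pi_r$ is zero.

**Simulation.** In each case we give a schedule that releases key entries to the nodes over time. The schedule depends only on the oracle's random samples. It also designates some keys as *protected* at each node and time. A protected $U_r$ has no released entries, and a protected $V_{ij}$ has at most $n_0/64$.

In the *simulated run*, each answer is computed after setting to zero all entries not released to that node by the end of the round. We will check three properties.

- (a) In the simulated run, each query depends on the keys only through entries already released to that node.
- (b) If a query hits no protected key, its true and simulated answers agree.
- (c) If the budget is too small, then with probability at least $3/4$ the key $U_M$ is never released.

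These properties imply the theorem as follows. Condition on the seed and the oracle samples. By (a), the unreleased signs are independent of a given simulated query. Hoeffding's inequality shows that this query hits a given protected $U_r$ with probability at most $2e^{-n_0/(32\varrho^2)}$. For a protected $V_{ij}$, the released entries contribute at most $2/\sqrt{64}=1/4$ to the inner product, so the hit probability is at most $2e^{-n_0/128}$.

The numbers of queries and keys do not depend on $n_0$. For large $n_0$, with probability at least $3/4$, no simulated query hits a protected key. On that event, (b) and induction over rounds show that the two runs coincide.

Together with (c), the true output has $|a_M|<\frac12$ with probability at least $\frac12$. Lemma 7(ii) then gives $\mathbb E\|\nabla\Phi(\hat x)\|^2\ge2\epsilon$. By averaging, this holds for some fixed choice of keys.

It remains to specify the oracles and schedules. The oracles for $\nabla_xf_i$, $\nabla_\theta f_i$ and $J_i$ are always exact. In Cases 1 and 2, entries are released to all nodes at once, so (a) is automatic.

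**Case 1.** At a query, let $\bar r$ be the largest index of a hit key, or $0$ if there is none. Let $g_i^\circ$ be $g_i$ with the leaf term $\bar r+1$ deleted from $h_0$, and let $g_i^\circ=g_i$ if $\bar r=M$. The oracles for $\nabla_\theta g_i$ and $H_i$ return the corresponding derivative of
$$g_i^\circ+\frac Xq(g_i-g_i^\circ),\qquad X\sim\mathrm{Bernoulli}(q),\quad q=\lambda^2,$$
with $\bar r$ held fixed. They are unbiased. If $\phi$ denotes the deleted summand, then
$$g_i-g_i^\circ=-\eta\lambda^3\chi_2(\tilde z)\phi+\tfrac\kappa2\eta^2\lambda^4\phi(2\Psi_i-\phi).$$
The bound (13) for $h_0$ also holds for each of its summands. For small $\lambda$, the gradient and Hessian of this difference are therefore $\lesssim\lambda$, and the variances are $\lesssim\lambda^2/q=1$.

Release the next key $U_r$ at the end of each round in which some $X$ equals $1$. All unreleased keys are protected.

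Suppose $k$ keys have been released and a query hits no protected key. Then $\bar r\le k$ in both runs, and the leaf terms beyond $k+1$ vanish locally. Term $k+1$ also vanishes unless $\bar r=k$. In that case it is absent from $g_i^\circ$, so it enters the answer only if $X=1$, which releases $U_{k+1}$. This proves (b).

The expected number of releases is at most $2mqK_{\rm s}$. By Markov's inequality, (c) holds when $K_{\rm s}\le M/(8mq)$. Since $M=QN/4\gtrsim1/(\kappa\lambda^2)$, a successful algorithm needs
$$K_{\rm s}\gtrsim\frac1{m\kappa\lambda^4}\gtrsim\frac{\eta^4\kappa^7}{m\epsilon^2}.$$

**Case 2.** Let $K_0=\lceil\kappa^2/\lambda^2\rceil$ and $q=1/(128K_0)$, and take $n_0$ divisible by $128K_0$. Each query of $\nabla_\theta g_i$ or $H_i$ draws a uniformly random set of $qn_0$ positions out of $n_0$. Form $\hat V_i$ by keeping these positions in every key of $V_i$, multiplied by $1/q$, and zeroing the others.

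The oracle differentiates (7) with $\hat V_i$ in place of $V_i$ in the term $\langle\chi_1(\xi),V_i\mathbf w\rangle$ only. It is unbiased because $\mathbb E\hat V_i=V_i$. The maps $\chi_1(\xi)$ and $\mathbf w$ have bounded derivatives in $\theta$ (Appendix D.7), and $\|\hat V_i\|=q^{-1/2}$. The errors are therefore $\lesssim\lambda/(\kappa\sqrt q)\lesssim1$.

Divide the sampling rounds into stages of length $K_0$. At the start of stage $j$, release all keys of both kinds for the blocks before $j$. During stage $j$, release the entries of $V_{ij}$ at the positions drawn by node $i$. There are at most $2K_0qn_0=n_0/64$ of them. In stage $j$, protect every $V_{ij}$ and every $U_r$ with $j(r)\ge j$.

Consider a query at node $i$ that hits no protected key. Near it, $\mathbf w_l=0$ for $l>j$, so the keys of later blocks have no effect. The weights $\ell_{ir}$ of block $j$ vanish near the query. They also vanish in the simulation, where the relevant inner product is at most $1/4$. Thus the keys of block $j$ enter only through the entries of $V_{ij}$ just drawn. This proves (b).

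Property (c) holds whenever $K_{\rm s}\le QK_0$. Since $Q\gtrsim1/(\kappa\lambda)$, a successful algorithm needs, for every $m$,
$$K_{\rm s}\gtrsim\frac\kappa{\lambda^3}\gtrsim\frac{\eta^3\kappa^7}{\epsilon^{3/2}}.$$

**Case 3.** All oracles are exact. The two end thirds of the path are at distance $d_0=m/3+1$. Release $U_r$ to node $i$ after $(r-1)d_0+\operatorname{dist}(i,\mathcal V_r)$ communication rounds, and protect it at that node until then. Release times at neighboring nodes differ by at most one, which gives (a).

Suppose a query at node $i$ hits no protected key and leaf term $r$ does not vanish near it. Then $i\in\mathcal V_r$, and either $r=1$ or $U_{r-1}$ is hit. In the latter case $U_{r-1}$ has been released to $i$, so at least $(r-2)d_0+d_0$ communication rounds have passed. Either way, $U_r$ has been released to $i$. This proves (b).

Property (c) holds if $K_{\rm c}<(M-1)d_0$. Hence a successful algorithm needs $K_{\rm c}\gtrsim m\eta^2\kappa^3/\epsilon$.

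**Normalization.** In all cases, the regularity constants, noise levels and initial quantities are bounded by an absolute constant $C_*\ge1$. Dividing $f_i$ and $g_i$ by $C_*$ gives a member of $\mathcal P_m(2C_*\kappa)$ that is hard at accuracy $\epsilon/C_*^2$. Rename the parameters, combine Cases 1 and 2, and recall that $1/\eta$ is at most a power of $\log\kappa$. ∎

## C Proof of Proposition 1

Implicit differentiation shows that $\theta_i^*$ is $\kappa$-Lipschitz. Also $\|v_i^*\|\le\kappa$, because $\|H_i^{-1}\|\le\kappa$.

Let $(x',\theta')$ be at distance $r$ from $(x,\theta_i^*(x))$. The vector $\nabla_\theta f_i-H_iv_i^*(x)$ vanishes at the latter point, so its norm at the former is at most $(1+\kappa)r\le2\kappa r$. Multiplying by $H_i^{-1}$ gives $\|v_i(x',\theta')-v_i^*(x)\|\le2\kappa^2r$. Consequently,
$$\|\bar\nabla f_i(x',\theta')-\nabla\Phi_i(x)\|\le(1+\kappa+2\kappa^2)r\le4\kappa^2r.$$
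Taking $x'=x$ gives the three displayed bounds. Taking $\theta'=\theta_i^*(x')$, for which $r\le2\kappa\|x-x'\|$, gives the two Lipschitz constants. ∎

## D Proof of Supporting Lemmas

We omit the node index when it is fixed. Recall that $\mu\beta=1/(16\kappa^2)$.

### D.1 Proof of Lemma 1

Strong convexity gives $\|\theta-\theta^*(x)\|\le\kappa\|\nabla_\theta g\|$, and $\|\nabla_\theta g\|^2\le2Y$. This is the first claim.

Let $r=u-\nabla_\theta g(x,\theta)$. Let $\bar J$ and $\bar H$ be the averages of $J$ and $H$ over the segment from $(x,\theta)$ to $(x^+,\theta^+)$. Then
$$\mathbb E[\hat J^\top d-\beta\hat Hu]=\bar J^\top d-\beta\bar Hu=\nabla_\theta g(x^+,\theta^+)-\nabla_\theta g(x,\theta).$$
Hence, for one centered vector $\varsigma$,
$$r^+=(1-\gamma)r+\varsigma,\qquad u^+=(I-\beta\bar H)u+\bar J^\top d-\gamma r+\varsigma.\tag{10}$$
Since $\mathbb E\|\hat J^\top d\|^2\le2\|d\|^2$ and $\mathbb E\|\hat Hu\|^2\le2\|u\|^2$, independence of the gradient sample gives
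$$\mathbb E\|\varsigma\|^2\le4\|d\|^2+4\beta^2\|u\|^2+\gamma^2\sigma_{g,\theta}^2.$$
Now apply (8) to (10), using $\|I-\beta\bar H\|\le1-\mu\beta$:
$$\mathbb EY^+\le\Big((1-\gamma)^2+\frac{2\gamma^2}{\mu\beta}\Big)\|r\|^2+(1-\mu\beta+8\beta^2)\|u\|^2+\Big(\frac2{\mu\beta}+8\Big)\|d\|^2+2\gamma^2\sigma_{g,\theta}^2.$$
We have $\gamma\le\mu\beta/4$ and $8\beta^2=\mu\beta/2$. The first two coefficients are thus at most $1-\gamma$, and the third is at most $40\kappa^2$. ∎

### D.2 Proof of Lemma 2

Let $Y_k$ be the expectation of $Y$ after $k$ warm-up steps, averaged over the nodes. Then $Y_0=G_0^2$. Put $k_0=128\kappa^2$ and $Z_k=(k+k_0-1)(k+k_0-2)Y_k$. Lemma 1 gives $Z_{k+1}\le Z_k+8\sigma_{g,\theta}^2$.

Let $Y^t$ be the same average at the start of epoch $t$. It follows that
$$Y^0\le\frac{k_0^2G_0^2}{(TB)^2}+\frac{8\sigma_{g,\theta}^2}{TB}.$$
Within an epoch, $\gamma=\kappa^2/B^2\le1/(64\kappa^2)$. With $q=(1-\gamma)^B$, applying Lemma 1 $B$ times yields
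$$Y^{t+1}\le qY^t+(1-q)\Big(\frac{40}m\sum_i\mathbb E\|x_i^{t+1}-x_i^t\|^2+2\gamma\sigma_{g,\theta}^2\Big).$$
Unrolling and averaging gives $\frac1T\sum_{t<T}Y^t\le Y^0+40\mathsf D^2+2\gamma\sigma_{g,\theta}^2$. Multiply by $2\kappa^6$ and use the first claim of Lemma 1. ∎

### D.3 Proof of Lemma 3

Condition on the history before epoch $t$. Write $v^*=v_i^*(x_i^t)$, $v^\circ=v_i(x_i^t,\theta_i^t)$ and $\delta_j=v_j-v^*$. The two noise terms in step $j$ of (3) are
$$\varsigma_j=(\hat H-H)v_j-(\nabla_\theta\hat f-\nabla_\theta f),\qquad\varsigma_j'=(\nabla_x\hat f-\nabla_xf)-(\hat J-J)v_j.$$
They are martingale differences, and
$$\mathbb E\|\varsigma_j\|^2\le2\sigma_v^2+2\mathbb E\|\delta_j\|^2,\qquad\mathbb E\|\varsigma_j'\|^2\le2\sigma_{\rm h}^2+2\mathbb E\|\delta_j\|^2.\tag{11}$$

*Stability.* We have $\delta_{j+1}=(I-\beta H)\delta_j+\beta(\nabla_\theta f-Hv^*)-\beta\varsigma_j$. By (8), (11) and Proposition 1,
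$$\mathbb E\|\delta_{j+1}\|^2\le(1-\mu\beta/2)\mathbb E\|\delta_j\|^2+\kappa^2\vartheta^2/4+2\beta^2\sigma_v^2.$$
Therefore
$$\mathbb E\|\delta_j\|^2\le(1-\mu\beta/2)^j\|\delta_0\|^2+8\kappa^4\vartheta^2+\sigma_v^2/4.$$
At $j=B$, the contraction factor is at most $e^{-2}<1/4$. The initial error of the next epoch has squared norm at most $2\|\delta_B\|^2+32\kappa^6\|x_i^{t+1}-x_i^t\|^2$. In epoch $0$ we have $\|\delta_0\|\le\kappa$. Summing over epochs and nodes gives
$$|\delta_0|_T^2\lesssim\kappa^2/T+\kappa^4|\vartheta|_T^2+\sigma_v^2+L^2\mathsf D^2.\tag{12}$$

*Decomposition.* Let $\Sigma_l=\beta\sum_{j<l}(I-\beta H)^j$, so that $\|\Sigma_l\|\le\kappa$. Solving $v_{j+1}-v^\circ=(I-\beta H)(v_j-v^\circ)-\beta\varsigma_j$ and substituting into (3) gives
$$s_i^t=\bar\nabla f_i(x_i^t,\theta_i^t)-\frac{J\Sigma_B(v_0-v^\circ)}{\beta B}+\underbrace{\frac1B\sum_{j<B}\big(\varsigma_j'+J\Sigma_{B-1-j}\varsigma_j\big)}_{e_i^t}.$$
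The matrices are fixed under the conditioning. Thus $e_i^t$ is a sum of martingale differences and depends only on the fresh samples of node $i$. Proposition 1, (11) and the bound on $\delta_j$ give
$$\|b_i^t\|\le4\kappa^2\vartheta+\frac{16\kappa^2}B\big(\|\delta_0\|+2\kappa^2\vartheta\big),\qquad\mathbb E\|e_i^t\|^2\lesssim\frac{\sigma_{\rm h}^2+\kappa^2\|\delta_0\|^2+\kappa^6\vartheta^2}B.$$
Average over nodes and epochs, insert (12), and use $B\ge64\kappa^2$. Both $|b|_T^2$ and $|e|_T^2$ are then bounded by a constant multiple of
$$\kappa^4|\vartheta|_T^2+L^2\mathsf D^2+\frac{\kappa^4}{TB},$$
plus a constant multiple of $\kappa^4\sigma_v^2/B^2$ and of $\sigma_{\rm h}^2/B$, respectively. Lemma 2 completes the proof. ∎

### D.4 Proof of Lemma 4

Since $\widetilde W$ preserves averages, $\bar y^t=\bar s^t$ by induction. From (5),
$$(y^\perp)^t=(\widetilde W-\mathcal J)\big((y^\perp)^{t-1}+s^t-s^{t-1}\big).$$
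Insert the decomposition of Lemma 3. For $t\ge1$, the exact local gradient changes by at most $L\|x_i^t-x_i^{t-1}\|$. For $t=0$, only its deviation from the average contributes. The triangle inequality gives
$$|y^\perp|_T\le\omega\big(|y^\perp|_T+L\mathsf D+2|b|_T+2|e|_T+\zeta_0/\sqrt T\big).$$
Since $\omega\le\frac12$, this is the stated bound on $|y^\perp|_T$.

Let $\mathsf X$ be the $|\cdot|_T$-norm of the shifted sequence $(x^\perp)^{t+1}$. Because $(x^\perp)^0=0$, we have $|x^\perp|_T\le\mathsf X$. By (5), $\mathsf X\le\omega(\mathsf X+\alpha|y^\perp|_T)$, so $\mathsf X\le\alpha|y^\perp|_T$. Finally, $\bar x^{t+1}-\bar x^t=-\alpha\bar s^t$ gives $\mathsf D\le\alpha|\bar s|_T+2\mathsf X$. ∎

### D.5 Proof of Lemma 5

Smoothness and the polarization identity give
$$\Phi(\bar x^{t+1})\le\Phi(\bar x^t)-\frac\alpha2\|\nabla\Phi(\bar x^t)\|^2-\frac\alpha2(1-\alpha L)\|\bar s^t\|^2+\frac\alpha2\|\bar s^t-\nabla\Phi(\bar x^t)\|^2.$$
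The last difference equals $\frac1m\sum_i(\nabla\Phi_i(x_i^t)-\nabla\Phi_i(\bar x^t))+\bar b^t+\bar e^t$. Conditional independence gives $|\bar e|_T=|e|_T/\sqrt m$. Sum over $t$, take expectations, and apply the triangle and Jensen inequalities. ∎

### D.6 Proof of Lemma 6

Define $p_r=-\ell_r\chi_2(a_r)$ at the leaves. At a vertex $\nu$ of level $s\ge1$, define
$$p_\nu=\hat p_\nu+\sum_jF_s(c_{\nu,j}),\qquad\hat p_\nu=\sum_jw_j(c_\nu/N_s)\,p_{\nu j}.$$
Then $P=p_{\rm root}$.

We first show that, for an absolute constant $C_2\ge12$ and every level $s<S$,
$$|p_\nu|\le C_2A^sN_s^2,\qquad\|\nabla p_\nu\|_\infty\le C_2A^s.$$
Choose $C_2$ so that this holds at the leaves, and suppose it holds at level $s-1$. Let $C_3$ be the constant in (9), and take $A=2C_2(1+C_3)$. Since $N_s\ge N_{s-1}^2$,
$$\|\nabla\hat p_\nu\|_\infty\le C_2A^{s-1}\big(1+C_3N_{s-1}^2/N_s\big)\le A^s/2.$$
This bound is also valid at the root. For $s<S$, the $N_s$ ramps act on distinct coordinates and satisfy $|F_s|\le6A^sN_s$ and $|F_s'|\le A^s$. This completes the induction.

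Next, let $\nu$ be a vertex of level $s$ whose last coordinate has magnitude at most $N_s$. If $\nu$ is not the root, assume also that its leaf weights equal $1$ near $a$. We claim that some leaf $r$ below $\nu$ has $|a_r|\le3N_s$ and $\partial_rp_\nu\le-1$.

For a leaf, this holds because $\chi_2'=1$ on $[-2,2]$. For $s\ge1$, let $j$ be the first child with $|c_{\nu,j}|\le3N_s$. Such a child exists, because the last child qualifies.

- If $|c_{\nu,j}|>N_{s-1}$, the derivative of $p_\nu$ in that coordinate is at most $-A^s+A^s/2\le-1$.
- If $|c_{\nu,j}|\le N_{s-1}$, then near $a$ the $j$-th gate equals $1$ and the others vanish, so $\hat p_\nu=p_{\nu j}$ there. If $\nu$ is the root, this also makes the weights in block $j$ equal to $1$ near $a$. The claim for $\nu j$, together with $F_s'\le0$, gives the claim for $\nu$.

Applying the claim at the root proves the lemma. ∎

### D.7 Proof of Lemma 7

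In this proof, $C$ denotes absolute constants independent of $C_0$, and $\mathcal O_\kappa$ hides constants depending only on $\kappa$. As $\epsilon\to0$, we have $\lambda\to0$ and $Q\to\infty$. We may therefore assume $N,Q\ge N_{S-1}^2$.

*Derivatives of the chain.* By (9), Leibniz's rule and induction down the tree, for $s<S$ and $0\le k\le3$,
$$\sum_{\nu\text{ at level }s}|D^k\pi_\nu[d_1,\dots,d_k]|\le C^SN_{s+1}^{-k}.$$
For $1\le s<S$, the derivatives of orders $0,1,2,3$ of $\sum_jF_s(c_{\nu,j})$ are at most $CA^s$ times
$$N_s^2,\qquad\sqrt{N_s},\qquad N_{s-1}^{-1},\qquad N_{s-1}^{-2}=N_s^{-1},$$
respectively. The factors $\ell_{ir}\chi_2(a_r)$ have bounded derivatives of these orders. Leibniz's rule therefore gives
$$\|D^kh_s\|\le C^SN_s^{2-k}\qquad(0\le s<S,\ 0\le k\le3).\tag{13}$$
At the root, $N_{S-1}\ge\kappa$ gives
$$|h_S|\le C^SQN,\qquad\|Dh_S\|\le C^S\sqrt Q,\qquad\|D^2h_S\|\le C^S/\kappa.\tag{14}$$
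Since $\|D^k\chi_\varrho\|\lesssim\varrho^{1-k}$ and $\varrho\ge N\sqrt Q$, both (13) and (14) remain valid for derivatives in $(\tilde y,\tilde\xi)$.

Each term in the third derivative of $\chi_{N_s}(\tilde z)h_s$ is at most $C^SN_s^{k-2}N_s^{2-k}=C^S$. Hence $\|D^3E_i\|\le C^S$ in the scaled variables. All derivatives of $E_i$ and $\Psi_i$ of orders $0$ to $3$ are $\mathcal O_\kappa(1)$.

Choose $C_0$ so that $1/\eta$ dominates all these factors $C^S$, and so that $|P|\le QN/\eta$ and $\|\nabla_{\tilde y}P\|\le\sqrt Q/\eta$ for both weightings in Lemma 6.

*Regularity of $g_i$.* In Case 2, the entries of $c_{\rm root}/N$ are coordinates of $U^\top\chi_{\lambda\varrho}(y)$, and $\lambda\varrho\ge1$. Thus $\mathbf w$ has bounded derivatives in $y$ up to order three. The last two terms of (7) therefore have derivatives $\mathcal O(\lambda)$ up to that order.

In all cases, it follows that
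$$H_i=I/\kappa+\mathcal O_\kappa(\lambda),\qquad\|D_\theta^3g_i\|\le1+\mathcal O_\kappa(\lambda),\qquad\nabla_\theta g_i(0,0)=\mathcal O_\kappa(\lambda).$$
The matrix $H_i$ does not depend on $x$, and $J_i$ is constant with norm $1$.

*Regularity of $f_i$.* The function $f_i$ does not depend on $x$. By (14) and $N\ge\kappa$, its gradient has Lipschitz constant $\lesssim1$. Since $\|\nabla\mathrm{Hub}\|\le2\sqrt Q/\eta$,
$$\|\nabla_\theta f_i\|\le1+3\kappa\lambda\sqrt Q\le1+3\sqrt{\kappa/N}\le4.$$

*The inner solution.* Where $|z|<\lambda$ and $\|\xi\|<1$, the cut-offs $\chi_{N_s}(\tilde z)$ and $\chi_1(\xi)$ act as the identity. There,
$$g_i=\frac1{2\kappa}\Big(\|y-\kappa x\|^2+(z-\eta\kappa\lambda^2\Psi_i)^2+\|\xi-\lambda V_i\mathbf w\|^2\Big)-\frac\kappa2\|x\|^2,$$
with the $\xi$ term present only in Case 2. The squares vanish at $y=\kappa x$, $\xi=\lambda V_i\mathbf w$, $z=\eta\kappa\lambda^2\Psi_i$. For small $\lambda$, this point lies in the stated region. By strong convexity it is $\theta_i^*(x)$.

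At this point, the weights in Case 2 equal $\Gamma(\mathbf w_{j(r)})$. In Cases 1 and 3 the weights average to $1$ over the nodes. Therefore
$$\Phi(x)=\eta\kappa\lambda^2\big(P(a)+\mathrm{Hub}(\tilde y)\big),\qquad\tilde y=\kappa x/\lambda,$$
with $P$ as in Lemma 6.

Since $\mathrm{Hub}\ge\mathrm{Hub}(0)=0$, the initial gap is at most $2\kappa\lambda^2QN\le2$. The functions $\Phi_i$ differ only through $h_0$, so $\zeta_0=\mathcal O_\kappa(\lambda)$. This proves (i).

*The gradient bound.* We have $\nabla\Phi(x)=4\sqrt\epsilon\,\nabla_{\tilde y}(P+\mathrm{Hub})$.

If $\|\tilde y\|\ge\varrho$, then $\|\nabla\mathrm{Hub}\|=2\sqrt Q/\eta\ge\|\nabla_{\tilde y}P\|+1$. If $\|\tilde y\|<\varrho$, then $a=U^\top\tilde y$ locally, and the leaf $r$ supplied by Lemma 6 satisfies
$$\langle U_r,\nabla_{\tilde y}(P+\mathrm{Hub})\rangle=\partial_rP+\frac{a_r}{8N}\le-\frac58.$$
In both cases $\|\nabla\Phi(x)\|\ge2\sqrt\epsilon$, which proves (ii). ∎
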